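\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

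\title[Open manifolds with $k$-nonnegative curvature operator]{A differentiable rigidity theorem for open manifolds with $k$-nonnegative curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete Riemannian manifold of dimension $n \geq 5$ with $\ceil{\frac{n}{2}}$-nonnegative curvature operator, Euclidean volume growth and lower quadratic curvature decay is diffeomorphic to $\R^n$. For $n=6$ it suffices that the curvature operator is $4$-nonnegative. Without the volume assumption this fails even for $(2+\varepsilon)$-positive curvature operators.
\end{abstract}

\maketitle

\section*{Introduction}

For closed manifolds with positive curvature operator, the real cohomology was understood long before the diffeomorphism type. D. Meyer \cite{Mey71} determined the former with the Bochner technique. The latter required the Ricci flow: by the work of Hamilton \cite{Ham82,Ham86}, Chen \cite{Che91} and B\"ohm-Wilking \cite{BW08}, already a $2$-positive curvature operator forces a closed manifold to be diffeomorphic to a spherical space form.

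The Bochner technique reaches much further. Petersen-Wink \cite{PW21} showed that all intermediate Betti numbers vanish if the curvature operator is $\ceil{\frac{n}{2}}$-positive, and Wink \cite{Win26} passed this threshold by means of a Thorpe trick. These arguments detect neither torsion nor smooth structures. The Ricci flow does not preserve $3$-positivity for $n \geq 5$, see \cite{BW08}, and $3$-positivity does not imply positive isotropic curvature, which is required in the theorem of Micallef-Moore \cite{MM88}. Accordingly, Petersen-Wink asked whether their condition rules out torsion, and pointed out that the diffeomorphism classification is open.

The situation for open manifolds is similar. By Gromoll-Meyer \cite{GM69}, positive sectional curvature implies that the manifold is diffeomorphic to $\R^n$. Assuming Euclidean volume growth, He-Lee \cite{HL21} obtained this conclusion for weakly PIC1 manifolds, and hence for $2$-nonnegative curvature operators. The recent preprint \cite{arX26} treats nonnegative second intermediate Ricci curvature. For the $k$-th intermediate Ricci curvature, Reiser-Zarei \cite{RZ26} prove vanishing results in degrees above $k$. For nonnegative Ricci curvature, Euclidean volume growth and lower quadratic curvature decay, Sha-Shen \cite{SS97} showed that the topological type is finite. The Eguchi-Hanson metric shows that it need not be trivial.

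In this paper we determine the diffeomorphism type of such open manifolds in the entire range of Petersen-Wink.

\begin{maintheorem}\label{MainTheorem}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n \geq 5$ with Euclidean volume growth and lower quadratic curvature decay. If its curvature operator is $\ceil{\frac{n}{2}}$-nonnegative, then $M$ is diffeomorphic to $\R^n$.
\end{maintheorem}

We write $\lambda_1 \leq \lambda_2 \leq \ldots$ for the eigenvalues of the curvature operator $\mathcal{R}$. For a real number $k \geq 1$, being $k$-nonnegative, respectively $k$-positive, refers to the sign of
\begin{align*}
 \lambda_1 + \ldots + \lambda_{\floor{k}} + (k-\floor{k}) \lambda_{\floor{k}+1}.
\end{align*}
Fix $o \in M$ and set $\rho=d(o,\cdot)$. {\em Euclidean volume growth} and {\em lower quadratic curvature decay} mean that there are $v,C>0$ with
\begin{align}\label{Hypotheses}
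 \vol B(o,r) \geq v r^n \ \text{ for all } r>0 \qquad \text{and} \qquad \lambda_1 \geq -\frac{C}{(1+\rho)^2}.
\end{align}
The constants $v$ and $C$ are arbitrary, and no upper curvature bound is assumed. By Lemma \ref{EigenvalueLemma}, the decay condition holds whenever the scalar curvature, or merely the smallest Ricci eigenvalue, is $O(\rho^{-2})$. Example \ref{NotPIC} shows that the metrics in Theorem \ref{MainTheorem} may have negative isotropic curvatures.

In even dimensions our argument can be combined with Wink's Thorpe trick, which then has consequences for the integral homology.

\begin{maintheorem}\label{EvenTheorem}
For every even $n \geq 6$ there is $\varepsilon(n)>0$ such that Theorem \ref{MainTheorem} remains true for $\left(\frac{n}{2}+\varepsilon\right)$-nonnegative curvature operators. For $n=6$ it remains true for $4$-nonnegative curvature operators.
\end{maintheorem}

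Both results rest on a differentiable sphere theorem at infinity, which holds for all $k<n-1$. It also makes the vanishing theorems of \cite{PW21,Win26} available on open manifolds.

\begin{maintheorem}\label{StructureTheorem}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n \geq 4$ with Euclidean volume growth and lower quadratic curvature decay.
\begin{enumerate}
 \item If $\mathcal{R}$ is $k$-nonnegative for some $k<n-1$, then for every large $r$ there is a compact domain $D$ with $B(o,r) \subset D \subset B(o,3r)$ whose boundary is smooth, strictly convex and diffeomorphic to a spherical space form.
 \item If $2 \leq p \leq \frac{n}{2}$ and $\mathcal{R}$ is $(n-p)$-nonnegative, then $b_p(M)=b_{n-p}(M)=0$. For $p \geq 3$ there is $\varepsilon(p,n)>0$ such that $(n-p+\varepsilon)$-nonnegativity suffices.
\end{enumerate}
\end{maintheorem}

Part (a) fails for every $k>n-1$, see Example \ref{Cylinder}. In view of the Gromoll-Meyer theorem, one might hope to trade the volume assumption for strict positivity. This is impossible as soon as $k>2$.

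\begin{maintheorem}\label{ExampleTheorem}
For $p \geq 1$, $q \geq 3$ and $0<\varepsilon \leq 1$, the manifold $S^p \times \R^q$ carries a complete metric with $(2p+\varepsilon)$-positive curvature operator and lower quadratic curvature decay.
\end{maintheorem}

The idea behind Theorems \ref{MainTheorem} -- \ref{StructureTheorem} is to run the Ricci flow on a hypersurface rather than on $M$. For $k<n-1$, the negative part $\ell$ of $\lambda_1$ is bounded by a multiple of the Ricci curvature in {\em every} direction. The Riccati inequality along rays then shows that $\ell$ is negligible at infinity in a scale invariant $L^1$ sense. Next we average convex functions of the distance to far away points. The negative part of the Hessian of this average is bounded by a Riesz potential of $\ell$, so that $L^1$ smallness turns into pointwise strict convexity. By the Gauss equation, a suitable level set has uniformly positive curvature operator up to an $L^1$ small error, and the Ricci flow removes this error. Finally, the enclosed domain has no handles of index above $\frac{n}{2}$. As its boundary is covered by a sphere, only the homology in the middle degree can survive. This group is torsion free, so it is detected by the Bochner technique.

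Averages of distance functions go back to Perelman \cite{Per94}, and Kapovitch \cite{Kap02} used their level sets to smooth spaces of directions. These constructions need a lower sectional curvature bound near the vertex of the cone, which is not available here. Partially concave functions near cones appear in \cite{RZ26}. Our Ricci flow argument is a shifted version of an integral estimate of Bamler, Cabezas-Rivas and Wilking \cite{BCW19}. The handle decomposition is due to Sha \cite{Sha86} and Wu \cite{Wu87}.

Our results do not settle the questions of Petersen-Wink for closed manifolds, nor the conjectures in \cite{Win26}. We also do not know how to remove the decay assumption.

\begin{conjecture*}
Theorem \ref{MainTheorem} holds without lower quadratic curvature decay.
\end{conjecture*}

\section{Preliminaries}

All manifolds and domains are connected. We set $\ell=\max\{0,-\lambda_1\}$, so that all sectional curvatures are at least $-\ell$. For an integer $1 \leq m \leq n-1$ we write $\Ric_m \geq 0$ if $\sum_{i=1}^m \sec(e,e_i) \geq 0$ for all orthonormal $e,e_1,\ldots,e_m$. The second fundamental form $\II$ of a boundary is positive for a Euclidean ball, and strictly convex means $\II>0$.

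\begin{lemma}\label{EigenvalueLemma}
If $1 \leq k<n-1$ and $\mathcal{R}$ is $k$-nonnegative, then $\Ric_m \geq 0$ for all $m \geq k$, and every unit vector $e$ satisfies
\begin{align*}
 \ell \leq \Lambda \Ric(e,e), \ \text{ where } \ \Lambda=\frac{k-1}{n-1-k}.
\end{align*}
\end{lemma}
\begin{proof}
Set $\mu=\lambda_{\floor{k}+1}$. The assumption implies $\lambda_1+(k-1)\mu \geq 0$. Hence $\mu \geq 0$ and $\ell \leq (k-1)\mu$. Since the bi-vectors $e \wedge e_i$ are orthonormal,
\begin{align*}
 \sum_{i=1}^m \sec(e,e_i) \geq \lambda_1+\ldots+\lambda_m \geq (m-k)\mu
\end{align*}
for $m \geq k$. This is the first claim, and $m=n-1$ gives the second.
\end{proof}

Let $\Ric_L$ denote the curvature term in the Weitzenb\"ock formula for forms. It commutes with the Hodge star operator. We use the following pointwise results, see \cite[proof of Theorem A]{PW21} for (a) and \cite[Theorems 2.7, 3.6 and 5.1]{Win26} for (b) and (c).

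\begin{theorem}\label{Weitzenboeck}
Each of the following conditions implies $\Ric_L \geq 0$ on $p$-forms and $(n-p)$-forms.
\begin{enumerate}
 \item $1 \leq p \leq \frac{n}{2}$ and $\mathcal{R}$ is $(n-p)$-nonnegative.
 \item $3 \leq p \leq \frac{n}{2}$ and $\mathcal{R}$ is $(n-p+\varepsilon)$-nonnegative, for a suitable constant $\varepsilon(p,n) \in (0,1]$.
 \item $n=6$, $p=3$ and $\mathcal{R}$ is $\frac{9}{2}$-nonnegative.
\end{enumerate}
\end{theorem}

The next proposition collects known facts on convex domains. We recall the arguments.

\begin{proposition}\label{ConvexDomains}
Let $D$ be a compact $n$-dimensional Riemannian manifold with nonempty, strictly convex boundary $\Sigma$.
\begin{enumerate}
 \item If $\Ric \geq 0$, then $\Sigma$ is connected and $\vol D \leq \vol \Sigma \cdot \max_D d(\cdot,\Sigma)$.
 \item If $\Ric_m \geq 0$, then $D$ has a handle decomposition in which all handles have index at most $m-1$.
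 \item If $1 \leq p \leq n-1$ and $\Ric_L \geq 0$ on $p$-forms, then $b_p(D)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The second variation formula excludes a shortest geodesic between different boundary components. By the Riccati inequality, the Jacobian of the inward normal exponential map is at most one up to the cut locus.

(b) This is Wu's theorem \cite{Wu87}, compare \cite{Sha86}. Set $t=d(\cdot,\Sigma)$ and let $\gamma$ be a shortest geodesic from $\Sigma$ to an interior point $y$. Varying $\gamma$ by parallel fields $E \perp \dot\gamma$ gives a smooth upper support function for $t$ at $y$ with gradient $\dot\gamma$ and Hessian $-P$, where
\begin{align*}
 P(\dot\gamma,\cdot)=0, \qquad P(E,E)=\II(E,E)+|E|^2\int_\gamma \sec(E,\dot\gamma).
\end{align*}
The forms $P$ are uniformly bounded, and their traces over $m$-planes orthogonal to $\dot\gamma$ are uniformly positive. Thus, for large $a$, the function $e^{-at}$ has lower support functions whose Hessians $ae^{-at}\left(a\, g(\dot\gamma,\cdot)^2+P\right)$ have uniformly positive trace over every $m$-plane. The smoothing theorem in \cite{Wu87} and a generic perturbation give a Morse function with the same trace property. It agrees with $e^{-at}$ near $\Sigma$ and is maximal exactly on $\Sigma$. Its critical points have index at most $m-1$.

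(c) Every real cohomology class contains a closed and coclosed form $\omega$ whose normal part vanishes along $\Sigma$. The Reilly formula for forms \cite{RS11} reads
\begin{align*}
 0=\int_D \left( |\nabla \omega|^2+g(\Ric_L(\omega),\omega) \right)+\int_\Sigma \sum_{i=1}^{n-1} \kappa_i |\iota_{e_i}\omega|^2,
\end{align*}
where the $e_i$ are principal directions with principal curvatures $\kappa_i>0$. Hence $\omega$ is parallel and vanishes on $\Sigma$.
\end{proof}

\section{The negative part of the curvature operator}

In this section and the next, $(M,g)$ is complete of dimension $n \geq 4$, satisfies \eqref{Hypotheses} and has $k$-nonnegative curvature operator for some $k<n-1$. In particular $\Ric \geq 0$, and volume comparison gives
\begin{align}\label{VolumeBounds}
 v s^n \leq \vol B(x,s) \leq \omega_n s^n
\end{align}
for all $x \in M$ and $s>0$, where $\omega_n$ is the volume of the Euclidean unit ball. Let $J_x(t,\theta)\,dt\,d\theta$ be the volume element in polar coordinates at $x$, extended by zero from the cut locus on. Then $t^{1-n}J_x(t,\theta)$ is nonincreasing in $t$ and at most one.

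\begin{proposition}\label{IntegralDecay}
We have $\displaystyle \lim_{r \to \infty} r^{2-n}\int_{B(o,r)} \ell=0$.
\end{proposition}
\begin{proof}
For a unit vector $\theta \in T_oM$ set $\gamma(t)=\exp_o(t\theta)$ and
\begin{align*}
 G_r(\theta)=r^{2-n}\int_0^r \ell(\gamma(t)) J_o(t,\theta)\,dt.
\end{align*}
By \eqref{Hypotheses} we have $0 \leq G_r \leq \frac{C}{n-2}$. Due to dominated convergence, it suffices to show $G_r(\theta) \to 0$ for every $\theta$. This is clear if $\gamma$ is not a ray, as $J_o(\cdot,\theta)$ then has bounded support.

If $\gamma$ is a ray, then $j=J_o(\cdot,\theta)^{1/(n-1)}$ satisfies
\begin{align*}
 (n-1)j''+\Ric(\dot\gamma,\dot\gamma)\,j \leq 0, \qquad j(0)=0, \ j'(0)=1,
\end{align*}
and $0<j(t) \leq t$ for $t>0$. A positive concave function on $(0,\infty)$ is nondecreasing. Therefore $\int_0^\infty \Ric(\dot\gamma,\dot\gamma)\,j\,dt \leq n-1$. Lemma \ref{EigenvalueLemma} yields
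\begin{align*}
 G_r(\theta) \leq \Lambda \int_0^r \Ric(\dot\gamma,\dot\gamma)\,j \cdot \left(\frac{t}{r}\right)^{n-2} dt,
\end{align*}
and the right hand side tends to zero by dominated convergence.
\end{proof}

From now until the end of Section \ref{SectionConvex}, all distances, volumes and curvatures refer to the rescaled metric $g_r=r^{-2}g$. The bounds \eqref{VolumeBounds} and $\ell \leq C\rho^{-2}$ are unchanged. Proposition \ref{IntegralDecay} says that for every fixed $L>0$
\begin{align}\label{RescaledDecay}
 \int_{B(o,L)} \ell \to 0 \ \text{ as } r \to \infty.
\end{align}
Set $U=\{\frac{1}{2}<\rho<4\}$.

\begin{corollary}\label{RieszPotential}
For every fixed $L>0$,
\begin{align*}
 \sup_{y \in U} \int_{B(y,L)} \frac{\ell(z)}{d(y,z)^{n-1}}\,dz \to 0 \ \text{ as } r \to \infty.
\end{align*}
\end{corollary}
\begin{proof}
Let $0<\eta \leq \frac{1}{4}$. On $B(y,\eta)$ we have $\ell \leq 16C$. Hence the integral is at most
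\begin{align*}
 16C\, n\omega_n \eta+\eta^{1-n}\int_{B(o,L+4)} \ell.
\end{align*}
Let $r \to \infty$ and then $\eta \to 0$.
\end{proof}

\section{Convex hypersurfaces at infinity}\label{SectionConvex}

For $R \geq 8$ let $\nu$ be the normalized volume measure of the annulus $\Omega=B(o,2R) \setminus B(o,R)$. As $\Omega$ contains a ball of radius $\frac{R}{2}$,
\begin{align}\label{AnnulusVolume}
 v (R/2)^n \leq \vol \Omega \leq \omega_n (2R)^n.
\end{align}
For $\xi \in \Omega$ define
\begin{align*}
 b_\xi(y)=d(\xi,o)-d(\xi,y).
\end{align*}
This function is $1$-Lipschitz and $|b_\xi| \leq \rho$. Given $y \in U$, almost every $\xi$ lies outside the cut locus of $y$. For these $\xi$ the function $b_\xi$ is smooth near $y$. Its gradient $\theta_\xi$ at $y$ is the initial velocity of the unit speed minimal geodesic $\gamma_\xi$ from $y$ to $\xi$.

\begin{lemma}\label{Averages}
There are $c_0,C_0>0$, depending only on $n$ and $v$, such that for all $y \in U$ and all unit vectors $e \in T_yM$
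\begin{enumerate}
 \item $\displaystyle \int g(\theta_\xi,e)^2\,d\nu(\xi) \geq c_0,$
 \item $\displaystyle \int \int_0^{R/2} \ell(\gamma_\xi(t))\,dt\,d\nu(\xi) \leq C_0 \int_{B(y,R/2)} \frac{\ell(z)}{d(y,z)^{n-1}}\,dz.$
\end{enumerate}
\end{lemma}
\begin{proof}
All points of $\Omega$ have distance between $\frac{R}{2}$ and $3R$ from $y$. Thus the image of $\nu$ under $\xi \mapsto \theta_\xi$ has a density $\sigma$ on the unit sphere of $T_yM$, and for every $0<t \leq \frac{R}{2}$
\begin{align*}
 \sigma(\theta) \leq \frac{1}{\vol \Omega}\int_{R/2}^{3R} J_y(s,\theta)\,ds \leq \frac{(3R)^n}{n \vol \Omega}\,\frac{J_y(t,\theta)}{t^{n-1}} \leq C_0\,\frac{J_y(t,\theta)}{t^{n-1}},
\end{align*}
where $C_0=\frac{6^n}{nv}$. Multiplying by $\ell(\exp_y(t\theta))$ and integrating over $t$ and $\theta$ proves (b).

The same estimate shows $\sigma \leq C_0$. Pick $\eta(n,v)>0$ such that the band $\{|g(\theta,e)| \leq \eta\}$ has spherical measure at most $\frac{1}{2C_0}$. Then at least half of the mass of $\sigma$ lies outside the band, and (a) holds with $c_0=\eta^2/2$.
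\end{proof}

\begin{lemma}\label{Separation}
Set $c_1=\frac{v}{20^n\omega_n}$ and fix $R \geq 8$. If $r$ is sufficiently large, then every $y$ with $\rho(y)=3$ satisfies $\nu\{\xi \mid b_\xi(y) \geq 2\} \geq c_1$.
\end{lemma}
\begin{proof}
Suppose this fails for $r_i \to \infty$ and points $y_i$. By Cheeger-Colding \cite{CC96}, nonnegative Ricci curvature and Euclidean volume growth imply that a subsequence of $(M,g_{r_i},o)$ converges in the pointed Gromov-Hausdorff sense to a metric cone, based at its vertex. We may assume $y_i \to y$. Let $z$ be the point at radius $\frac{3R}{2}$ on the radial ray through $y$.

Let $\xi$ be a point of the cone with $d(\xi,z) \leq \frac{R}{10}$. It has radius $s \geq R$, and its angle $\varphi$ with $y$ is acute with $\sin \varphi \leq \frac{1}{15}$. Therefore,
\begin{align*}
 s-d(\xi,y)=s-\sqrt{s^2+9-6s\cos \varphi} \geq 3\cos \varphi-\frac{9}{2s}>\frac{9}{4}.
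\end{align*}
Choose $z_i \to z$. For large $i$ it follows that $B(z_i,\frac{R}{10}) \subset \Omega$ and that $b_\xi(y_i) \geq 2$ for all $\xi$ in this ball. By \eqref{VolumeBounds} and \eqref{AnnulusVolume} the ball has $\nu$-measure at least $c_1$, a contradiction.
\end{proof}

It is important that $c_0$, $c_1$ and $C_0$ do not depend on $R$.

\begin{proposition}\label{ConvexFunction}
There are $\kappa>0$ and $K \geq 1$, depending only on $n$ and $v$, such that for all large $r$ there is a smooth function $u$ on a neighborhood of $\{\rho \leq 3\}$ with
\begin{enumerate}
 \item $u<0$ on $\{\rho \leq 1\}$ and $u>4$ on $\{\rho=3\}$,
 \item $|\nabla u| \leq K$,
 \item $\Hess u \geq \kappa\, g_r$ on $\{1 \leq \rho \leq 3\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Pick $A \geq 1$ with $c_1e^{2A} \geq e^A+6$. Set $\kappa=\frac{1}{4}c_0A^2e^{-4A}$ and $K=2Ae^{4A}$. Then fix $R \geq \max\{8,K/\kappa\}$ and define
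\begin{align*}
 \psi=\int F_\xi\,d\nu(\xi), \ \text{ where } \ F_\xi=e^{Ab_\xi}.
\end{align*}
On $B(o,4)$ the function $\psi$ is $\frac{K}{2}$-Lipschitz, and $\psi \leq e^A$ on $\{\rho \leq 1\}$. For large $r$, Lemma \ref{Separation} gives $\psi \geq e^A+6$ on $\{\rho=3\}$.

Let $y \in U$, let $e \in T_yM$ be a unit vector and let $\xi$ lie outside the cut locus of $y$. Transport the component of $e$ orthogonal to $\theta_\xi$ parallel along $\gamma_\xi$ and multiply it by $\max\{0,1-\frac{2t}{R}\}$. The index lemma, applied to this field, yields
\begin{align*}
 \Hess b_\xi(e,e) \geq -\frac{2}{R}-\int_0^{R/2} \ell(\gamma_\xi(t))\,dt.
\end{align*}
Since $|b_\xi(y)|<4$, we obtain
\begin{align*}
 \Hess F_\xi(e,e) \geq A^2e^{-4A} g(\theta_\xi,e)^2-\frac{K}{2}\left(\frac{2}{R}+\int_0^{R/2} \ell(\gamma_\xi(t))\,dt\right).
\end{align*}
By Lemma \ref{Averages} and Corollary \ref{RieszPotential},
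\begin{align}\label{AveragedHessian}
 \int \Hess F_\xi(e,e)\,d\nu(\xi) \geq 4\kappa-\kappa-\frac{KC_0}{2}\int_{B(y,R/2)} \frac{\ell(z)}{d(y,z)^{n-1}}\,dz \geq 2\kappa
\end{align}
once $r$ is large, independently of $y$ and $e$.

The cut locus does not affect this lower bound. Indeed, for fixed $r$ the sectional curvature is bounded below on compact sets. Hence the functions $F_\xi$ are semiconvex on $B(o,4)$, uniformly in $\xi \in \Omega$. If $c(s)=\exp_y(se)$, then Fatou's lemma and \eqref{AveragedHessian} imply
\begin{align*}
 \liminf_{s \to 0} \frac{\psi(c(s))+\psi(c(-s))-2\psi(y)}{s^2} \geq 2\kappa.
\end{align*}
As this holds for all $y$ and $e$, the function $\psi(c(s))-\kappa s^2$ is convex along every unit speed geodesic $c$ in $U$.

The Riemannian convolutions of Greene-Wu \cite{GW79} are smooth and converge uniformly to $\psi$ on compact sets. On compact subsets they retain Lipschitz constants and lower bounds for second derivatives along geodesics, up to errors that tend to zero. Take such an approximation within distance less than one of $\psi$ and subtract $e^A+1$.
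\end{proof}

\begin{theorem}\label{Hypersurfaces}
There are $\delta,d_0>0$, depending only on $n$ and $v$, with the following property. For all large $r$ there is a compact domain $D$ with $B(o,1) \subset D \subset B(o,3)$ whose boundary $\Sigma$ is smooth, connected and strictly convex. With its induced metric, $\Sigma$ satisfies
\begin{enumerate}
 \item $\vol \Sigma \geq \frac{v}{6}$ and $\diam \Sigma \leq d_0$,
 \item $\lambda_1^\Sigma \geq -C$,
 \item $\int_\Sigma \max\{0,\delta-\lambda_1^\Sigma\} \to 0$ as $r \to \infty$,
\end{enumerate}
where $\lambda_1^\Sigma$ is the smallest eigenvalue of the curvature operator of $\Sigma$.
\end{theorem}
\begin{proof}
Let $u$ be as in Proposition \ref{ConvexFunction}. Then $N=\{\rho \leq 3,\ 0 \leq u \leq 4\}$ is a compact subset of $\{1<\rho<3\}$. By the coarea formula and Sard's theorem there is a regular value $a \in (0,1)$ with
\begin{align}\label{GoodLevel}
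 \int_{N \cap \{u=a\}} \ell \leq 2K\int_{B(o,3)} \ell.
\end{align}
Let $D$ be the component of $\{\rho \leq 3,\ u \leq a\}$ that contains $B(o,1)$. Its boundary $\Sigma$ lies in $N \cap \{u=a\}$ and satisfies $\II=\Hess u/|\nabla u| \geq \kappa/K$. With $\delta=(\kappa/K)^2$, the Gauss equation gives $\lambda_1^\Sigma \geq \delta-\ell$. Hence (b) follows from $\ell \leq C$ on $N$, and (c) follows from \eqref{RescaledDecay} and \eqref{GoodLevel}. Since $\vol D \geq v$ and $d(\cdot,\Sigma) \leq 6$ on $D$, Proposition \ref{ConvexDomains} (a) shows that $\Sigma$ is connected and $\vol \Sigma \geq \frac{v}{6}$.

It remains to bound the intrinsic diameter. Since $u$ is convex on $N$, the norm $|\nabla u|$ increases along the flow of $\nabla u/|\nabla u|^2$. Thus the flow lines starting on $\Sigma$ exist for $0 \leq s \leq 2$ and stay in $N$. They identify $\Sigma \times [0,2]$ with a subset of $N$, on which $u=a+s$ and
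\begin{align*}
 g_r=\frac{ds^2}{|\nabla u|^2}+h_s.
\end{align*}
The metrics $h_s$ on $\Sigma$ increase with $s$, again by convexity. Hence the projection onto $\Sigma=\Sigma \times \{0\}$ does not increase the length of curves.

As $|\nabla u| \leq K$, a curve of length less than $\frac{1}{K}$ that starts at $x \in \Sigma \times \{1\}$ stays in $\Sigma \times (0,2)$. Therefore $B(x,\frac{1}{K})$ projects into an intrinsic ball of radius $\frac{1}{K}$ in $\Sigma$. By \eqref{VolumeBounds}, a maximal $\frac{1}{K}$-separated subset of $\Sigma \times \{1\} \subset M$ has at most $\omega_n(8K)^n/v$ points. So $\Sigma$ is covered by that many intrinsic balls of radius $\frac{1}{K}$. Since $\Sigma$ is connected, this bounds its diameter.
\end{proof}

\section{The Ricci flow on the boundary}

We need the following existence theorem. The curvature estimates are \cite[Theorem 1]{BCW19}. Given these, the volume estimate is the lower volume control of Simon-Topping \cite{ST22}.

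\begin{theorem}\label{FlowExistence}
For $m \geq 3$ and $v_0>0$ there are $\tau,C_1,v_1>0$ with the following property. If $(\Sigma,h)$ is a closed $m$-dimensional manifold with $\lambda_1 \geq -1$ whose unit balls have volume at least $v_0$, then the Ricci flow starting at $h$ exists on $[0,\tau]$. For $0<t \leq \tau$ it satisfies $\lambda_1 \geq -C_1$ and $|\mathcal{R}| \leq C_1/t$, and its unit balls have volume at least $v_1$.
\end{theorem}

This leads to an integral version of the theorem of B\"ohm-Wilking.

\begin{proposition}\label{IntegralSphereTheorem}
For $m \geq 3$ and $\delta,C,w,d_0>0$ there is $\varepsilon>0$ such that every closed $m$-dimensional Riemannian manifold $\Sigma$ with
\begin{align*}
 \vol \Sigma \geq w, \quad \diam \Sigma \leq d_0, \quad \lambda_1 \geq -C, \quad \int_\Sigma \max\{0,\delta-\lambda_1\} \leq \varepsilon
\end{align*}
is diffeomorphic to a spherical space form.
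\end{proposition}
\begin{proof}
After scaling we may assume $C=1$. Volume comparison bounds the volume of unit balls from below, so Theorem \ref{FlowExistence} applies. Along the flow set $f=\max\{0,\delta-\lambda_1\}$. We claim that
\begin{align}\label{Evolution}
 (\partial_t-\Delta)f \leq \scal \cdot f+C_2f, \ \text{ where } \ C_2=m(m-1)C_1,
\end{align}
in the barrier sense. Where $f=0$, the zero function is a lower barrier.

At a point with $f>0$, let $\Xi$ be a unit eigenvector of $\mathcal{R}$ for $\lambda_1$. Then $\mathcal{S}=\mathcal{R}-\lambda_1\id$ is a nonnegative algebraic curvature operator with $\mathcal{S}(\Xi)=0$. Recall that $(\nabla_t-\Delta)\mathcal{R}=2Q(\mathcal{R})$ with $Q(\mathcal{R})=\mathcal{R}^2+\mathcal{R}^{\#}$. By \cite[Lemma 2.1]{BW08},
\begin{align*}
 Q(\mathcal{R})=Q(\mathcal{S})+2\lambda_1 \Ric(\mathcal{S}) \wedge \id+(m-1)\lambda_1^2\id.
\end{align*}
We have $Q(\mathcal{S}) \geq 0$ because $\mathcal{S} \geq 0$. Furthermore, it is shown in \cite[proof of Proposition 2.2]{BCW19} that a unit null vector of a nonnegative algebraic curvature operator satisfies
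\begin{align*}
 0 \leq (\Ric(\mathcal{S}) \wedge \id)(\Xi,\Xi) \leq \frac{1}{4}\scal(\mathcal{S}).
\end{align*}
Since $\lambda_1=\delta-f \geq -f$, it follows that
\begin{align*}
 -2Q(\mathcal{R})(\Xi,\Xi) \leq f \scal(\mathcal{S})=f\left(\scal-m(m-1)\lambda_1\right) \leq f(\scal+C_2).
\end{align*}
Extend $\Xi$ by parallel transport along radial geodesics and in time. Then $\delta-\mathcal{R}(\Xi,\Xi)$ is a lower barrier for $f$, and this proves \eqref{Evolution}.

The function $f$ is Lipschitz and \eqref{Evolution} also holds in the sense of distributions. As the volume element evolves by $-\scal$, the scalar curvature term cancels upon integration. Thus $\frac{d}{dt}\int_\Sigma f \leq C_2\int_\Sigma f$, and at time $\tau$
\begin{align}\label{FinalIntegral}
 \int_\Sigma f \leq e^{C_2\tau}\varepsilon.
\end{align}
By Shi's estimates \cite{Shi89}, $|\nabla \mathcal{R}| \leq C_3$ at time $\tau$, where $C_3$ is independent of $\Sigma$ and $\varepsilon$. If $f(x,\tau) \geq \delta$ for some $x$, then $f(\cdot,\tau) \geq \frac{\delta}{2}$ on the ball of radius $\frac{\delta}{2C_3}$ about $x$. The volume of this ball has a uniform positive lower bound by Theorem \ref{FlowExistence} and volume comparison. For small $\varepsilon$ this contradicts \eqref{FinalIntegral}. Hence $\lambda_1>0$ everywhere at time $\tau$, and the claim follows from \cite{Ham82,Ham86,BW08}.
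\end{proof}

\begin{proof}[Proof of Theorem \ref{StructureTheorem}]
(a) For large $r$, Proposition \ref{IntegralSphereTheorem} applies to the boundary of the domain in Theorem \ref{Hypersurfaces}. Now scale back to $g$.

(b) In both cases $\mathcal{R}$ is $(n-2)$-nonnegative, so (a) provides an exhaustion of $M$ by compact domains $D_j$ with strictly convex boundary. Theorem \ref{Weitzenboeck} and Proposition \ref{ConvexDomains} (c) show $b_p(D_j)=b_{n-p}(D_j)=0$. The homology of $M$ is the direct limit of the homology groups of the $D_j$.
\end{proof}

\section{The diffeomorphism type and examples}

Theorems \ref{MainTheorem} and \ref{EvenTheorem} are special cases of the following result.

\begin{theorem}\label{GeneralTheorem}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n \geq 5$ that satisfies \eqref{Hypotheses} and has $\left(\floor{\frac{n}{2}}+1\right)$-nonnegative curvature operator. If $n$ is even, assume in addition that $\Ric_L \geq 0$ on $\frac{n}{2}$-forms. Then $M$ is diffeomorphic to $\R^n$.
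\end{theorem}
\begin{proof}
As $\floor{\frac{n}{2}}+1<n-1$, Theorem \ref{StructureTheorem} (a) applies. Let $D$ be one of the resulting domains and let $\Sigma$ be its boundary.

(a) We show that $D$ is contractible. By Lemma \ref{EigenvalueLemma} and Proposition \ref{ConvexDomains} (b), $D$ is built from handles of index at most $\floor{\frac{n}{2}}$. Read backwards, this decomposition builds $D$ from $\Sigma \times [0,1]$ with handles of index at least $\ceil{\frac{n}{2}} \geq 3$. Hence $\pi_1(\Sigma) \to \pi_1(D)$ is an isomorphism. Since $\Sigma$ is a spherical space form, the universal cover $\widetilde{D}$ is compact and its boundary is $S^{n-1}$.

Both decompositions lift to $\widetilde{D}$. The first one shows $H_q(\widetilde{D};\Z)=0$ for $q>\frac{n}{2}$. The second one shows that $H_q(S^{n-1};\Z) \to H_q(\widetilde{D};\Z)$ is onto for $q<\frac{n}{2}$, so $H_q(\widetilde{D};\Z)=0$ for $0<q<\frac{n}{2}$. If $n$ is even, then $H_{n/2}(\widetilde{D};\Z)$ is free abelian, because $\widetilde{D}$ has the homotopy type of a finite complex of dimension at most $\frac{n}{2}$. Its rank is zero by Proposition \ref{ConvexDomains} (c), applied to $\widetilde{D}$.

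Thus $\widetilde{D}$ is contractible. From $1=\chi(\widetilde{D})=|\pi_1(D)| \cdot \chi(D)$ we conclude $D=\widetilde{D}$ and $\Sigma \cong S^{n-1}$.

(b) The domains $D$ exhaust $M$, so $M$ is contractible. As $\Sigma$ is simply connected, van Kampen's theorem shows that $M \setminus D$ is simply connected. Hence $M$ is simply connected at infinity. By Stallings' theorem \cite{Sta62}, a smooth open manifold of dimension $n \geq 5$ with these two properties is diffeomorphic to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainTheorem} and \ref{EvenTheorem}]
For even $n$ take $\varepsilon(n)=\varepsilon(\frac{n}{2},n) \leq 1$ from Theorem \ref{Weitzenboeck}. In all cases $\mathcal{R}$ is $\left(\floor{\frac{n}{2}}+1\right)$-nonnegative, and for even $n$ Theorem \ref{Weitzenboeck} gives $\Ric_L \geq 0$ on $\frac{n}{2}$-forms. Apply Theorem \ref{GeneralTheorem}.
\end{proof}

The metrics in Theorem \ref{ExampleTheorem} are doubly warped products, of the kind used by Nabonnand \cite{Nab80} and Wei \cite{Wei88} for positive Ricci curvature.

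\begin{proof}[Proof of Theorem \ref{ExampleTheorem}]
Let $0<\delta<1$ and $a=\delta(1-\delta) \leq \frac{1}{4}$. On $\R^q \times S^p$ consider the smooth complete metric
\begin{align*}
 dt^2+h^2ds_{q-1}^2+f^2ds_p^2, \qquad h=t(1+t^2)^{-\delta/2}, \quad f=(1+t^2)^{-a/2}.
\end{align*}
Its curvature operator is diagonal in an adapted frame, see \cite[Section 4.2.4]{Pet16}. It has the eigenvalues
\begin{align*}
 \alpha=-\frac{f''}{f}=a\,\frac{1-(1+a)t^2}{(1+t^2)^2}, \qquad \beta=-\frac{f'h'}{fh}=a\,\frac{1+(1-\delta)t^2}{(1+t^2)^2}
\end{align*}
with multiplicities $p$ and $p(q-1) \geq 2p$, and $\alpha \leq \beta \leq \frac{a}{1+t^2}$. Note that $0<h' \leq 1-\frac{\delta t^2}{1+t^2}$ and $h \leq t$. Hence the remaining eigenvalues satisfy
\begin{align*}
 -\frac{h''}{h}=\delta\,\frac{3+(1-\delta)t^2}{(1+t^2)^2} \geq \frac{a}{1+t^2}, \quad \frac{1-h'^2}{h^2} \geq \frac{\delta}{1+t^2}, \quad \frac{1-f'^2}{f^2} \geq 1-a^2,
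\end{align*}
so they are all at least $\beta$. The weighted sum of the lowest $2p+\varepsilon$ eigenvalues is therefore
\begin{align*}
 p\alpha+(p+\varepsilon)\beta=a\,\frac{2p+\varepsilon+\big((p+\varepsilon)(1-\delta)-p(1+a)\big)t^2}{(1+t^2)^2},
\end{align*}
which is positive for all $t$ if $\delta$ is small. Finally, $\lambda_1=\alpha \geq -\frac{1}{1+t^2}$ and $\rho-t$ is bounded.
\end{proof}

\begin{example}\label{NotPIC}
The hypotheses of Theorem \ref{MainTheorem} do not imply nonnegative isotropic curvature. Start with a rotationally symmetric metric on $\R^n$ with $\mathcal{R} \geq 0$ that has constant curvature one near the origin and is conical outside a compact set. Let $W$ have the eigenvalues $-\frac{5}{4},-\frac{5}{4},\frac{5}{2}$ on $\Lambda^+\R^4 \subset \Lambda^2\R^n$ and vanish on the orthogonal complement. As its trace on $\Lambda^+\R^4$ is zero, $W$ satisfies the Bianchi identity.

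In normal coordinates at the origin, add $-\frac{1}{3}\chi\, W_{ikjl}x^kx^l$ to $g_{ij}$. Here $0 \leq \chi \leq 1$ is a logarithmic cutoff function with small support, equal to one near the origin, such that $|x||\nabla \chi|+|x|^2|\nabla^2\chi|$ is small. On the support of $\chi$ the new curvature operator is arbitrarily close to $\id+\chi W$, whose lowest three eigenvalues sum to at least $\frac{1}{2}$. The new metric thus has $3$-nonnegative curvature operator and satisfies \eqref{Hypotheses}. At the origin it has two negative eigenvalues on $\Lambda^+\R^4$, and hence a negative isotropic curvature.
\end{example}

\begin{example}\label{Cylinder}
For $0<\eta<1$ the metric $dt^2+\eta^2(1+t^2)ds_{n-1}^2$ on $\R \times S^{n-1}$ satisfies \eqref{Hypotheses}. Its curvature operator has the eigenvalue $-(1+t^2)^{-2}$ with multiplicity $n-1$, and all other eigenvalues are at least $\frac{1-\eta^2}{\eta^2(1+t^2)}$. Given $k>n-1$, it is $k$-positive for small $\eta$. As the manifold has two ends, it has no exhaustion by domains with connected boundary. So Theorem \ref{StructureTheorem} (a) does not extend to any $k>n-1$.
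\end{example}

\end{document}
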